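# Sharp polynomials and the arithmetic/geometric correspondence

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be an irreducible Weyl group and $\omega$ an automorphism of its Dynkin diagram. Let $H$ be a semisimple group over $F_q$ of type $(W,\omega)$, and let $Cu(W,\omega)$ be the set of cuspidal unipotent representations of $H(F_q)$. The classification [L95], [L02] of the unipotent representations of simple $p$-adic groups rests on a bijection between *arithmetic diagrams*, built from the sets $Cu$, and *geometric diagrams*, built from cuspidal local systems in the dual group.

In [L23] Lusztig recovers the cuspidal diagrams of both kinds, and the bijection between them, from generic degrees. This gives algebraic answers to three questions.

(i) When is $Cu(W,\omega)$ nonempty?

(ii) How large is it?

(iii) Which simply connected groups have a cuspidal local system, and with which central characters?

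Several steps of his construction are prescribed type by type. In classical types the bijection is a substitution in parameters read from a table. In exceptional types the arithmetic diagrams are indexed by a copy of the geometric ones. The non-cuspidal case is only announced.

We treat all diagrams, using definitions which do not mention the type. The arithmetic side comes from a minimum principle, which also predicts the degrees of the cuspidal representations up to a monomial (Theorem A). The bijection is then governed by a Levi subgroup and one integer (Theorem B).

**0.2.** An element $w\in W\omega$ is *elliptic* if $\det(1-w)\ne0$ on the reflection representation. The generic degrees give a partition of $\mathrm{Irr}(W)$ into families [L84a, 4.2]. For an $\omega$-stable family $\mathfrak F$, let $E(\mathfrak F)$ be the space of functions $\xi:W\omega\to\mathbf Q$ which vanish on non-elliptic elements and are linear combinations of characters of members of $\mathfrak F$ (extended to $W\rtimes\langle\omega\rangle$). Set
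$$F_\xi=\sum_{w\in W\omega}\frac{\xi(w)}{\det(q-w)}.$$
Consider the monic denominators of the nonzero $F_\xi$, for all $\mathfrak F$ and all $\xi\in E(\mathfrak F)$. Those of least degree will be called the *sharp polynomials* of $(W,\omega)$.

For $\rho\in Cu(W,\omega)$ write $|H(F_q)|/\dim\rho=cq^kP_\rho(q)$, with $P_\rho$ monic and $P_\rho(0)\neq0$.

**Theorem A.** *The sharp polynomials of $(W,\omega)$ are exactly the polynomials $P_\rho$, $\rho\in Cu(W,\omega)$.*

**0.3.** For a root of unity $z$ put $\psi(z)=12/|1-z|^2$ if $z\ne1$, and $\psi(1)=1$. For a product $P$ of cyclotomic polynomials let
$$\kappa(P)=\sum_z\psi(z),$$
where $z$ runs over the roots of $P$ with multiplicity. Then $\kappa$ is additive, and a classical trigonometric sum gives $\kappa(q^k-1)=k^2$. Hence $\kappa(q^k+1)=3k^2$, $\kappa(\Phi_d)=d^2\prod_{p|d}(1-p^{-2})$ and $\kappa(P(q^m))=m^2\kappa(P)$.

Now let $(W,S)$ be an irreducible affine Weyl group with an automorphism $\omega$. Let $G$ be the simply connected complex group of dual type, with centre $Z$. Then $\omega$ determines a pinned automorphism $\theta$ of $G$ and a character $\zeta$ of $Z^\theta$.

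A *sharp pair* $(I,P)$ consists of an $\omega$-stable $I\subsetneq S$ and a sharp polynomial $P$ of $(W_I,\omega)$. An *arithmetic diagram* is a pair $(I,\rho)$ with $\rho\in Cu(W_I,\omega)$. A *geometric diagram* $(x,\mathcal F)$ consists of a semisimple $x\in G\theta$ and a cuspidal local system $\mathcal F$ on a unipotent class of $G^x$, on which $Z^\theta$ acts by $\zeta$.

Both $I$ and $x$ determine a Levi subgroup $M$ of $G$, see §2. We attach to $(I,P)$ and to $x$ the *labels*
$$\big(M,\ \kappa(P\cdot\det(q-\omega\mid V^I))\big),\qquad\big(M,\ \kappa(\det(q-x\mid\mathrm{Lie}\,M))\big),$$
where $V^I$ is the space orthogonal to the roots of $I$. Diagrams inherit the labels of $(I,P_\rho)$ and of $x$. All objects are taken up to the equivalences of §2.

**Theorem B.** (a) *A sharp pair is determined by its label, and so is a semisimple element of $G\theta$. The labels of the sharp pairs are exactly the labels of the geometric diagrams.*

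(b) *The label $(M,k)$ of a sharp pair satisfies $k\ge\dim M$. If $\theta=1$, then $G$ has a cuspidal local system with central character $\zeta$ if and only if $(G,\dim G)$ is such a label.*

(c) *There is a unique bijection between arithmetic and geometric diagrams which preserves labels and which, when several arithmetic diagrams share a label, matches the Frobenius eigenvalue of $\rho$ with the scalar by which $x^{\mathrm{ord}(\omega)}$ acts on $\mathcal F$.*

For example, the sharp polynomials of $G_2$ are $\Phi_2^2\Phi_3$, $\Phi_2^2\Phi_6$, $\Phi_3\Phi_6$, with $\kappa=14,30,32$. The elements with centralizers $G_2$, $A_1A_1$, $A_2$ have characteristic polynomials $\Phi_1^{14}$, $\Phi_1^6\Phi_2^8$, $\Phi_1^8\Phi_3^3$, which give the same three numbers.

**0.4.** The closest earlier characterization of the correspondence uses formal degrees. Reeder [R00], Feng and Opdam [FO20], and Feng, Opdam and Solleveld [FOS20] show that the parameter of a supercuspidal unipotent representation is determined, up to twist, by an identity between its formal degree and an adjoint $\gamma$-factor. That identity takes the degree of $\rho$ and the distinguished unipotent classes as input. Our definitions use neither. The link between the two approaches is explained in 5.2.

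The passage through Levi subgroups follows the pattern of [O18] and [S23]. The diagrams with $G^x=M$ were treated, by rules depending on the type, in [L20]. Up to normalization the $F_\xi$ are the elliptic fake degrees of [CO15]. The eigenvalue condition in (c) is modelled on the known action of Shintani twisting on cuspidal character sheaves.

## Contents

1. Sharp polynomials.
2. Diagrams and their Levi subgroups.
3. The cuspidal case.
4. The general case.
5. Comments.

## 1. Sharp polynomials

**1.1.** In this section $W$ is finite and we prove Theorem A. For $\rho\in Cu(W,\omega)$ let $\xi_\rho(w)$ be the multiplicity of $\rho$ in the Deligne–Lusztig character $R_w$. By cuspidality and [L84a, 4.23], $\xi_\rho\in E(\mathfrak F)$, where $\mathfrak F$ is the family of $\rho$. We have
$$\dim\rho=|W|^{-1}\sum_w\xi_\rho(w)\dim R_w,\qquad\dim R_w=\pm|H(F_q)|_{p'}/\det(q-w),$$
with the same sign for all elliptic $w$. Hence $F_{\xi_\rho}$ is a nonzero multiple of $q^{a(\mathfrak F)}/P_\rho$.

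**1.2.** We recall the $P_\rho$ from [C85, 13.7]. Put
$$b_t=\prod_{i=1}^{t-1}(q^i+1)^{t-i},\qquad u_{2k+1}=\prod_{i=1}^k(q^{2i-1}+1)^{k+1-i}.$$
In classical types $|Cu|\le1$, with equality exactly in these cases:

- $B_{(t^2-1)/4}$ with $t$ odd, where $P_\rho=b_t$;
- $D_{t^2/4}$ with $t$ even, twisted if and only if $t/2$ is odd, where $P_\rho=b_t$;
- the unitary type in $(r^2-1)/8$ variables with $r$ odd, where $P_\rho=u_r/(q+1)$.

Summing squares gives

(a) $\kappa(b_t)=t^2(t^2-1)/4$ and $\kappa(u_r)=(r^2-1)(r^2-3)/16$.

In the table, $2^2\cdot3$ stands for $\Phi_2^2\Phi_3$, and so on. A row with entry $\nu$ accounts for one $\rho$ for each primitive $\nu$-th root of $1$. That root is its Frobenius eigenvalue, normalized to have absolute value $1$. Within a type we number the polynomials $P_1,P_2,\dots$ in the order shown.

TABLE 1

| type | $P_\rho$ | $\nu$ | $\kappa$ |
|---|---|---|---|
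| $G_2$ | $2^2\cdot3$ | 1 | 14 |
| | $2^2\cdot6$ | 2 | 30 |
| | $3\cdot6$ | 3 | 32 |
| ${}^3D_4$ | $2^2\cdot3^2\cdot6^2$ | 1 | 70 |
| | $2^2\cdot6^2\cdot12$ | 2 | 150 |
| $F_4$ | $2^4\cdot3^2\cdot4^2$ | 1 | 52 |
| | $2^4\cdot6^2\cdot8$ | 2 | 108 |
| | $2^4\cdot4^2\cdot6^2$ | 1 | 84 |
| | $3^2\cdot6^2\cdot12$ | 3 | 160 |
| | $4^2\cdot8\cdot12$ | 4 | 168 |
| $E_6$ | $3^3\cdot6^2\cdot9\cdot12$ | 3 | 240 |
| ${}^2E_6$ | $2^6\cdot3^2\cdot4^2\cdot6^3$ | 1 | 130 |
| | $3^2\cdot6^3\cdot12\cdot18$ | 3 | 400 |
| $E_7$ | $2^7\cdot6^3\cdot10\cdot14\cdot18$ | 4 | 525 |
| $E_8$ | $2^8\cdot3^4\cdot4^4\cdot5^2\cdot6^4$ | 1 | 248 |
| | $2^8\cdot3^2\cdot6^4\cdot8^2\cdot10^2\cdot12$ | 2 | 472 |
| | $2^8\cdot4^4\cdot6^4\cdot10^2\cdot12^2$ | 1 | 504 |
| | $2^2\cdot3^4\cdot6^4\cdot12^2\cdot15\cdot18$ | 3 | 734 |
| | $4^4\cdot8^2\cdot12^2\cdot20\cdot24$ | 4 | 1008 |
| | $5^2\cdot10^2\cdot15\cdot20\cdot30$ | 5 | 1248 |
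| | $2^2\cdot3^2\cdot6^4\cdot12\cdot18\cdot24\cdot30$ | 6 | 1390 |

**1.3.** We show:

(a) *In classical types, $\bigoplus_{\mathfrak F}E(\mathfrak F)$ has dimension at most $|Cu(W,\omega)|$.*

By 1.1 this proves Theorem A in these types.

In type $A$ the families are singletons. If $\omega=1$, no character vanishes at $1$. If $\omega\ne1$, the coset is $-W$, and we need a character $\chi_\lambda$ vanishing on every permutation with an even cycle. By the Murnaghan–Nakayama rule $\lambda$ has no removable domino, so it is a staircase.

In types $B_n,D_n$ we may discard the degenerate families of $D_n$, which are singletons. Extend $\xi\ne0$ by zero to $W(B_n)$ and write $\xi=\sum c(X,Y)\chi_{X,Y}$, a sum over ordered symbols with a fixed multiset of entries. Restriction to $W(B_{n-1})$ lowers one entry by $1$ in all possible ways, and it kills $\xi$.

Suppose that some $j\ge1$ occurs more often than $j-1$. Then $j$ can be lowered in every symbol, and the result determines the original symbol. This forces $\xi=0$. So after a shift the entries are $0,1,\dots,t-1$, and $n=\lfloor t^2/4\rfloor$. Lowering $j$ now shows that $c$ changes sign when $j-1$ and $j$ are exchanged between the rows. Thus $c(X,Y)$ is proportional to $(-1)^{\sum X}$. If $t=2k$, then $c(Y,X)=(-1)^kc(X,Y)$, so $\xi$ lives on $W(D_n)$ for $k$ even and on the other coset for $k$ odd. This proves (a).

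**1.4.** Assume now that the type is in Table 1. The sign character is constant on elliptic elements, so $E(\mathfrak F)\ne0$ implies $\mathfrak F\otimes\mathrm{sgn}=\mathfrak F$. Apart from the singleton $\{2100_y\}$ in $E_8$, which contributes nothing, only one family has this property [L84a, Ch. 4]. Let $E$ be its space. We show:

(a) *In types $E_7,E_6,{}^2E_6,{}^3D_4,G_2,F_4,E_8$ we have $\dim E\le1,1,2,2,2,4,6$ respectively.*

For $E_7$ and ${}^3D_4$ the family has $2$ and $3$ members, and $\xi(\omega)=0$ is a nontrivial condition.

For $E_6$ the family has five members. Their values on the classes $1$, $4A_1$, $2A_1$, $A_3+A_1$ are [GP00]
$$(10,20,60,80,90),\quad(-6,4,12,-16,-6),\quad(2,-4,4,0,-6),\quad(-2,0,0,0,2).$$
These vectors are independent. None of the four classes is elliptic, and the last three have the eigenvalue $-1$. This settles $E_6$ and ${}^2E_6$.

For $G_2,F_4,E_8$ we use the cohomology of Springer fibres. The characters of the nonzero modules $H^*(\mathcal B_u)^\phi$ form a basis of the class functions. Their constituents are attached to classes with $u$ in their closure. They vanish on elliptic elements unless $u$ is quasi-distinguished [R01, §3].

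The members of our family are attached to classes in the closure of $u_0=G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$ respectively [C85, 13.3]. Every other quasi-distinguished class has larger dimension than $u_0$. (The non-distinguished ones are $D_5+A_2$, $D_7(a_2)$, $E_6(a_1)+A_1$, $D_7(a_1)$ in $E_8$.) So $\xi\in E$ is orthogonal to all basis elements with $u\ne u_0$. There are $2,4,6$ basis elements with $u=u_0$. This proves (a).

**1.5.** Theorem A follows for $E_6$ and $E_7$. In the other five types we regard the $P_i$, divided by a common power of $q$, as polynomials in $s=q+q^{-1}$. Thus $\Phi_2^2,\Phi_3,\Phi_4,\Phi_6$ become $s+2,s+1,s,s-1$. Degrees are now counted in $s$. It suffices to show:

(a) *The $\xi_\rho$ span $E$, and a nonzero combination $R$ of the $1/P_i$ whose denominator has degree at most $\deg P_1$ is a multiple of one $1/P_i$.*

For $G_2,{}^3D_4,{}^2E_6$ the first assertion follows from 1.4(a).

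For $G_2$, the denominator has degree at least $2$ and divides $(s+2)(s+1)(s-1)$. The three quadratic divisors are the $P_i$.

For ${}^3D_4$, the ratio $P_1/P_2=(s+1)^2/(s^2-3)$ has different values at $-2$ and $1$, and nonzero derivative at $1$. If both terms occur in $R$, its denominator is therefore divisible by $(s+1)^2(s^2-3)$, and by $(s-1)^2$ or $(s-1)(s+2)$. Its degree exceeds $5$.

For ${}^2E_6$, the ratio $P_1/P_2=(s+2)^3s^2/\big((s^2-3)(s^3-3s-1)\big)$ has different values at $1$ and $-1$. If both terms occur, the denominator contains all the displayed factors and one of $s\pm1$. Its degree exceeds $10$.

**1.6.** In type $F_4$ write
$$R=a/P_1-6b/P_2+3c/P_3+8d/P_4-6e/P_5.$$
By substitution, the leading polar coefficients at $\Phi_3,\Phi_{12},\Phi_8,\Phi_2,\Phi_4,\Phi_6$ are nonzero multiples of
$$a-d,\quad d-e,\quad e-b,\quad3a-4b+c,\quad a+3c-4e,\quad2b+c-3d.$$
These vanish together only if $a=\dots=e$. By 1.4(a), the $\xi_\rho$ therefore span $E$, and adding a constant to all five coefficients does not change $R$.

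Each nonzero form contributes $2$ to the degree of the denominator. Each of the last three poles contributes at least $1$, unless the three coefficients in its form are equal. Indeed, one of these coefficients can be made zero, and $P_1/P_3=(s+1)^2/(s-1)^2$ has nonzero derivative at $-2$ and $0$, as has $P_2/P_3=(s^2-2)/s^2$ at $1$.

Normalize $c=0$. The six forms then correspond to the six pairs among $a,b,d,e$. If exactly two of these numbers are nonzero, the degree is at least $8$. If exactly three are, it is at least $7$.

Suppose that all four are nonzero and not all equal. If two of the first three forms are nonzero, the degree is at least $7$. Otherwise $a,b,d,e$ take only two values, so at most one of the last three forms vanishes, and the degree is again at least $7$. As $\deg P_1=6$, this proves 1.5(a).

**1.7.** In type $E_8$ write
$$R=a/P_1-10b/P_2+15c/P_3+20d/P_4-30e/P_5+24f/P_6-20g/P_7.$$
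By substitution, the coefficient of the highest possible pole at $\Phi_j$ is a nonzero multiple of $y_j$, where
$$y_{15}=d-f,\quad y_{18}=d-g,\quad y_{20}=e-f,\quad y_{24}=e-g,\quad y_{30}=f-g,$$
$$y_3=a-d,\quad y_5=a-f,\quad y_8=b-e,\quad y_2=5a-8b+3c,\quad y_4=3a+5c-8e,$$
$$y_{10}=2b+3c-5f,\quad y_{12}=c+3d-4e,\quad y_6=a+20b+60c-45d-36g.$$
As in 1.6, the $\xi_\rho$ span $E$ and we may normalize $f=0$. A nonzero $y_j$ contributes $4$ to the degree of the denominator, or $3$ if $j=18$. Assume that this degree is at most $20$. Then at most five $y_j$ are nonzero. We must show that six of the seven coefficients are equal.

Call a set of forms in three variables *general* if any three are independent. At a nonzero point at most two of them vanish. If $e=0$, then $y_2,y_4,y_5,y_8,y_{10}$ are general in $(a,b,c)$. If also $d=g=0$, this remains true with $y_6$ added.

*Case $d=e=0$.* We may assume $(a,b,c)\ne0$. Then $g=0$, since otherwise $y_{18},y_{24},y_{30}$ are nonzero. Four of the six general forms are nonzero, so $y_3=a$ or $y_{12}=c$ vanishes. If $c=0$ and $ab\ne0$, then $y_3,y_4,y_5,y_8,y_{10}$ and one of $y_2,y_6$ are nonzero. If $a=0$ and $bc\ne0$, then $y_{12}$ and four other forms give degree $20$, and $P_2$ gives a further pole at $\Phi_3$. So only one of $a,b,c$ is nonzero.

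*Case $e=0\ne d$.* At least two forms in the first row are nonzero, and exactly two only if $g=0$. If $(a,b,c)\ne0$, we must have $g=0$ and $y_3=y_6=y_{12}=0$. Then $(a,b,c)=(1,56/5,-3)d$, and none of the five general forms vanishes, which is impossible. If $(a,b,c)=0$ and $g\ne0$, then $y_3,y_{12},y_{15},y_{24},y_{30}$ and one of $y_6,y_{18}$ are nonzero. So only $d$ is nonzero.

*Case $d=0\ne e$.* The same remark applies to the first row, and $y_8,y_{10},y_{12}$ cannot all vanish. If $a\ne0$, then $y_3,y_5\ne0$, so $g=0$ and $y_2=y_4=y_6=0$. Then $(a,b,c,e)$ is proportional to $(20,11,-4,5)$, and $y_8,y_{10}$ are both nonzero, which makes six. So $a=0$.

Now $y_2,y_4,y_8,y_{10},y_{12}$ are general in $(b,c,e)$. Hence $g=0$ and $y_6=0$, that is, $b=-3c$. If $c\ne0$, then $y_2,y_{10}$ and two of $y_4,y_8,y_{12}$ are nonzero, which again makes six. So only $e$ is nonzero.

*Case $de\ne0$.* At least three forms in the first row are nonzero, and exactly three only if $d=e=g$. One of $y_3,y_5$ is nonzero. So is one of $y_2,y_4,y_8,y_{10}$, since their vanishing gives $e=0$. Hence $d=e=g$, $y_{12}=0$, and two of $y_2,y_4,y_8$ vanish. This gives $c=e$, and then $a=b=e$.

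Theorem A is proved.

## 2. Diagrams and their Levi subgroups

**2.1.** Let $G$ be as in 0.3, with weight lattice $\Lambda$, root lattice $Q$, simple roots $\Delta$ and Weyl group $W_0$. Then $W=Q\rtimes W_0$ acts on $V=\Lambda\otimes\mathbf R$. We view $\omega$ as an element of $(\Lambda\rtimes W_0)\theta$ preserving the alcove. Its class in $\Lambda/Q$ restricts to the character $\zeta$ of $Z^\theta$.

For a $\theta$-stable $K\subset\Delta$, let $M_K$ be the standard Levi subgroup, and let $L_K\subset V$ be the space fixed by $W_K$ and $\theta$. In a label, $K$ is taken up to $W_0^\theta$-conjugacy.

**2.2.** Let $I\subsetneq S$ be $\omega$-stable. Choose an irreducible factor $W_i$ in each $\omega$-orbit of factors of $W_I$, and let $m_i$ be the length of the orbit. Then $Cu(W_I,\omega)=\prod_iCu(W_i,\omega^{m_i})$. We define the sharp polynomials of $(W_I,\omega)$ to be the products $\prod_iP_i(q^{m_i})$, with $P_i$ sharp for $(W_i,\omega^{m_i})$. Theorem A remains valid.

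The fixed points of the coset $W_I\omega$ form an affine subspace, with direction $L$. Moving a generic vector of $L$ into the dominant chamber takes $L$ to some $L_K$. The Levi subgroup of $I$ is $M_K$.

Sharp pairs, or arithmetic diagrams, are *equivalent* if an element of $\Lambda\rtimes W_0$ conjugates one coset $W_I\omega$ to the other and transports $P$, or $\rho$.

**2.3.** Let $x\in G\theta$ be semisimple. By Steinberg's theorem $G^x$ is connected. Let $A$ be its connected centre. The Levi subgroup of $x$ is $M=Z_G(A)$. After conjugation, $M=M_K$, $x\in M\theta$ and $A=(Z(M)^\theta)^0$.

*Equivalence* of elements $x$, or of geometric diagrams, is generated by $G$-conjugation, multiplication by $Z$, and multiplication by those elements of $A$ which leave $G^x$ unchanged. Each class is represented by a face of the alcove of $G\theta$, that is, by a proper subset of the dual affine diagram.

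On either side we call a diagram *cuspidal* if $M=G$. This means that $S-I$ is one $\omega$-orbit, or that $G^x$ is semisimple.

**2.4.** We use the following facts from [L84b]. A cuspidal local system on a unipotent class is determined by its central character. Write $\{1,\epsilon\}$ for the kernel of $Spin\to SO$. In classical types cuspidal local systems exist exactly as follows.

- For $SL_a$: for each faithful central character.
- For $Sp_a$: when $4a+1$ is a square. Then $-1$ acts by $(-1)^{a/2}$.
- For $SO_a$: when $a$ is a square. For even $a$, $-1$ acts by $(-1)^{a/4}$.
- For $Spin_a$, and each central character with $\epsilon\mapsto-1$: when $8a+1$ is a square.

## 3. The cuspidal case

**3.1.** In this section we prove Theorem B(a),(c) for labels with $M=G$. We write $\kappa(I,P)$ and $\kappa(x)$ for the second entries of the labels.

Let $G=SL_N$ and $\theta=1$. There is one class of $x$, namely the central one. On either side a diagram exists exactly when $\zeta$ is faithful, and it is then unique. We have $I=\emptyset$ and
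$$\kappa(I,1)=\kappa\big((q^N-1)/(q-1)\big)=N^2-1=\kappa(x).$$

**3.2.** Consider the other classical types. Let $X_t$ denote $B_{(t^2-1)/4}$ or $D_{t^2/4}$, according to the parity of $t$. Let $U_r$ denote the unitary type in $(r^2-1)/8$ variables. Removing one orbit from $S$ and using 1.2 gives the following list, which is that of [L23, 2.5]. The polynomial shown includes the factor $\det(q-\omega\mid V^I)$. The last column comes from 1.2(a), with $D=(t^2-r^2)^2$.

TABLE 2

| | $G$ | $I$ | $t^2+r^2$ | polynomial | $\kappa(I,P)$ |
|---|---|---|---|---|---|
| (1) | $Sp_N$ | $X_tX_r$ | $2N+1$ | $b_tb_r$ | $(4N^2-1+D)/8$ |
| (2) | $Spin_N$, $\zeta(\epsilon)=1$ | $X_tX_r$ | $2N$ | $b_tb_r$ | $(4N^2-4N+D)/8$ |
| (3) | $Spin_N$, $\zeta(\epsilon)=-1$ | $X_{t/2}X_{t/2}U_r$ | $4N+1$ | $b_{t/2}(q^2)u_r$ | $(16N^2-24N-1+D)/32$ |
| (4) | $SL_N$, $\theta\ne1$ | $U_tU_r$ | $8N+2$ | $u_tu_r/(q+1)$ | $2N^2-N-3+D/32$ |

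In (1) and (3), $t$ is even and $r$ is odd. The conditions on $\omega$ are given in 3.4.

For given $\omega$ and $\{t,r\}$ there is at most one $I$ up to equivalence. The only choices are between the two ends of the diagram or the two nodes of a fork, and they are permuted by elements of $\Lambda/Q$ commuting with $\omega$. Since $D$ determines $\{t,r\}$, the label determines the sharp pair.

**3.3.** In (1)–(3), $x$ acts as $\mathrm{diag}(1_a,-1_b)$ with $a+b=N$, and its class is given by $\{a,b\}$. Its $(-1)$-eigenspace on $\mathrm{Lie}\,G$ has dimension $ab$, so
$$\kappa(x)=\dim G+2ab.$$

In (4), $G^x=SO_a\times Sp_b$ with $a+b=N$. The eigenvalues $1,-1,i,-i$ have multiplicities
$$\tbinom a2+\tbinom{b+1}2,\qquad\tbinom{a+1}2+\tbinom b2-1,\qquad ab,\qquad ab.$$
As $\psi(-1)=3$ and $\psi(\pm i)=6$, we get
$$\kappa(x)=2N^2-N-3+2a(4b+1).$$

In all cases $\kappa(x)$ determines $x$. In (4) this is because we know the sum and the product of the even number $4a$ and the odd number $4b+1$.

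Comparison with Table 2 shows that $\kappa(x)=\kappa(I,P)$ if and only if the pair $\{(t+r)^2,(t-r)^2\}$ equals
$$\{4a+1,4b+1\},\qquad\{4a,4b\},\qquad\{8a+1,8b+1\},\qquad\{16a,16b+4\}$$
in (1), (2), (3), (4) respectively. These equations can be solved for integers $t,r$ exactly when $a,b$ satisfy the conditions of 2.4. Thus the substitutions of [L23, 2.5] are forced by the equality of labels.

**3.4.** We check that corresponding $(t,r)$ and $(a,b)$ belong to the same $(\theta,\zeta)$, and that $x$ then supports exactly one geometric diagram.

(1) We have $\omega\ne1$ if and only if $t/2$ is odd, that is, $N/2$ is odd. On the unique local system, $-1$ acts by $(-1)^{N/2}$.

(2) The local system is unique, and for odd $N$ there is nothing more to check. For even $N$, $\omega$ moves the fork belonging to $t$ if and only if $t/2$ is odd, and similarly for $r$. So $\theta\ne1$ if and only if $a,b$ are odd. In that case $Z^\theta=\{1,\epsilon\}$. If $\theta=1$, then $\omega\ne1$ if and only if $N/4$ is odd, and $-1\in SO_N$ acts by $(-1)^{N/4}$.

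(3) For odd $N$ there is only one $\omega$. For even $N$, $\omega$ reverses the diagram and has order $2$ or $4$ according as $t/4$ is even or odd. By [L23, 1.5], $\theta=1$ if and only if $t/4+N/2$ is even. This agrees with $a\equiv b\equiv t/4+N/2\pmod2$.

A factor $Spin_a$ with $a>0$ even has two local systems, which are exchanged by $O_a$. If $ab\ne0$, the group $S(O_a\times O_b)$ preserves $Zx$. It acts transitively on the local systems with a given character of $Z^\theta$, and each $\zeta$ with $\zeta(\epsilon)=-1$ occurs. If $ab=0$, uniqueness follows directly from 2.4.

(4) The local system is unique, and for odd $N$ we have $Z^\theta=1$. For even $N$, $\zeta=1$ if and only if $\omega$ fixes a node, that is, $(t^2-1)/8$ is even. From $t=|2\sqrt a\pm\sqrt{4b+1}|$ we get $(t^2-1)/8\equiv a/4+b/2\pmod2$, which agrees with 2.4.

**3.5.** In the remaining types there is one $I$ up to equivalence for each $(W,\omega)$ [L23, 2.5]. If $\zeta=1$, it has the type of $(G,\theta)$ and $V^I=0$, so $\kappa(I,P)$ is given by Table 1. There are two cases with $\zeta\ne1$.

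- For $G=E_6$, $I$ has type ${}^3D_4$ and $V^I$ contributes $\Phi_3$. The values are $78,158$.
- For $G=E_7$, $I$ has type ${}^2E_6$ and $V^I$ contributes $\Phi_2$. The values are $133,403$.

The next table lists all $x$ with $G^x$ semisimple [K83, Ch. 8]. Each entry gives $G^x$, the characteristic polynomial on $\mathrm{Lie}\,G$, and $\kappa(x)$.

TABLE 3

| $(G,\theta)$ | elements $x$ |
|---|---|
| $G_2$ | $(G_2,1^{14},14)$, $(A_1A_1,1^6\cdot2^8,30)$, $(A_2,1^8\cdot3^3,32)$ |
| ${}^3D_4$ | $(G_2,1^{14}\cdot3^7,70)$, $(A_1A_1,1^6\cdot2^8\cdot3^3\cdot6^4,150)$, $(A_2,1^8\cdot3^{10},88)^*$ |
| $F_4$ | $(F_4,1^{52},52)$, $(B_4,1^{36}\cdot2^{16},84)$, $(C_3A_1,1^{24}\cdot2^{28},108)$, $(A_2A_2,1^{16}\cdot3^{18},160)$, $(A_3A_1,1^{18}\cdot2^{18}\cdot4^8,168)$ |
| $E_6$ | $(E_6,1^{78},78)^\dagger$, $(A_5A_1,1^{38}\cdot2^{40},158)^\dagger$, $(A_2A_2A_2,1^{24}\cdot3^{27},240)$ |
| ${}^2E_6$ | $(F_4,1^{52}\cdot2^{26},130)$, $(A_2A_2,1^{16}\cdot2^8\cdot3^{18}\cdot6^9,400)$, $(C_4,1^{36}\cdot2^{42},162)^*$, $(B_3A_1,1^{24}\cdot2^{22}\cdot4^{16},282)^*$, $(A_3A_1,1^{18}\cdot2^{20}\cdot4^{20},318)^*$ |
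| $E_7$ | $(E_7,1^{133},133)^\dagger$, $(A_5A_2,1^{43}\cdot3^{45},403)^\dagger$, $(A_3A_3A_1,1^{33}\cdot2^{36}\cdot4^{32},525)$, $(D_6A_1,1^{69}\cdot2^{64},261)^*$, $(A_7,1^{63}\cdot2^{70},273)^*$ |
| $E_8$ | $(E_8,1^{248},248)$, $(E_7A_1,1^{136}\cdot2^{112},472)$, $(D_8,1^{120}\cdot2^{128},504)$, $(E_6A_2,1^{86}\cdot3^{81},734)$, $(D_5A_3,1^{60}\cdot2^{60}\cdot4^{64},1008)$, $(A_4A_4,1^{48}\cdot5^{50},1248)$, $(A_5A_2A_1,1^{46}\cdot2^{40}\cdot3^{45}\cdot6^{36},1390)$, $(A_8,1^{80}\cdot3^{84},752)^*$, $(A_7A_1,1^{66}\cdot2^{70}\cdot4^{56},948)^*$ |

The geometric diagrams are listed in [L95, §7] and [L02, §11]; see also [L23, 3.9]. Entries marked $*$ support none. Entries marked $\dagger$ support diagrams exactly for $\zeta\ne1$, and the others exactly for $\zeta=1$. The values of $\kappa$ in each row are distinct, and comparison with Table 1 proves (a).

In those lists, the number of diagrams over $x$ is the number of primitive $\nu$-th roots of $1$, with $\nu$ taken from the matching row of Table 1. For (c) we may therefore assume $\nu>2$.

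Put $\delta=\mathrm{ord}(\omega)$, and let $\chi$ be the central character of $\mathcal F$. Since $\omega^\delta=1$, the scalar $\chi(x^\delta)$ does not change when $x$ is multiplied by $Z$. In each case $Z(G^x)/Z^\theta$ is cyclic of order $\nu$, generated by $x^\delta$, and $G^x$ has a factor of type $A_{\nu-1}$. By 2.4 the order of $\chi$ is divisible by $\nu$.

If $\zeta=1$, it follows that $\chi(x^\delta)$ is a primitive $\nu$-th root of $1$. The only other case is $A_5A_2$ in $E_7$. There $|Z(G^x)|=6$ and $x^2$ has order $3$, so the same holds. Galois conjugation of $\mathcal F$ gives every primitive root, and by the count each occurs once. This proves (c).

## 4. The general case

**4.1.** Fix $K$, and put $M=M_K$, $A=(Z(M)^\theta)^0$, $\Gamma=Z(M)^\theta/A$. The derived group $M'$ is simply connected. Let $\Lambda'$ and $Q_K$ be its weight and root lattices.

The tori $Z(M)/Z$ and $Z(M)/Z(M')$ have character groups $Q/Q_K$ and $\Lambda''=\ker(\Lambda\to\Lambda')$. Each has a basis permuted by $\theta$, so the fixed points of $\theta$ on both tori are connected. Hence:

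(a) *The maps $Z^\theta\to\Gamma$ and $Z(M')^\theta\to\Gamma$ are onto.*

So $\zeta$ comes from at most one character $\zeta_M$ of $\Gamma$, and $\zeta_M$ is determined by its restriction $\zeta'$ to $Z(M')^\theta$. Let $N_K$ be the stabilizer of $K$ in $W_0^\theta$. We show in 4.2 and 4.3:

(b) *If $\zeta_M$ does not exist, no diagram has Levi subgroup $M$. Otherwise the diagrams of either kind with Levi subgroup $M$ correspond to the $N_K$-orbits of cuspidal diagrams of that kind for $(M',\theta,\zeta')$.*

The proof gives the same statement for sharp pairs and, with no condition on $\zeta$, for elements $x$.

**4.2.** We have $Z(M)^0=A\cdot(1-\theta)Z(M)^0$ and $Z(M)=Z\cdot Z(M)^0=Z(M')Z(M)^0$. So, up to conjugacy, the elements with Levi subgroup $M$ are the $x=x'a$, where $x'\in M'\theta$ has semisimple centralizer in $M'$ and $a\in A$ is generic. Their classes under $M$, $Z$ and $A$ are the classes of the $x'$ under $M'$ and $Z(M')$. The remaining identifications come from $N_G(A)/M=N_K$.

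The connected group $A$ acts trivially on $\mathcal F$. Hence $Z(M)^\theta$ acts through a character of $\Gamma$, which must be $\zeta_M$. Since $G^x=(M')^{x'}A$, it follows from 4.1(a) that the possible $\mathcal F$ are the cuspidal local systems of $(M')^{x'}$ on which $Z(M')^\theta$ acts by $\zeta'$.

**4.3.** The conjugates of the cosets $W_I\omega$ can be described as follows. Take $y\in(\Lambda\rtimes W_0)\theta$ of finite order and of class $\zeta$, and let $C$ be the pointwise stabilizer in $Wy$ of the fixed space of $y$.

If this space has direction $L_K$, then $y\in(\Lambda\rtimes W_K)\theta$ and $Cy^{-1}\subset Q_K\rtimes W_K$. The coinvariants $(\Lambda/Q_K)_\theta$ form the character group of $Z(M)^\theta$. The class of $y$ in this group is torsion, so it is a character of $\Gamma$, and it must be $\zeta_M$. Projection to $(\Lambda'\rtimes W_K)\theta$ takes $C$ to a coset $C'$ of the same kind for $(M',\theta,\zeta')$, with a single fixed point.

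Conversely, the lifts of such a $C'$ differ by translations in $\Lambda''$. The sequence
$$0\to\Lambda''_\theta\to(\Lambda/Q_K)_\theta\to(\Lambda'/Q_K)_\theta\to0$$
is exact, because $\Lambda''_\theta$ is torsion free and the first map is rationally injective. So lifts of class $\zeta_M$ exist, and they are conjugate under $\Lambda''$. As $\zeta_M$ is torsion, they have no translation part along $L_K$ and hence have fixed points.

Finally, the stabilizer of $L_K$ in $W_0$ is $W_KN_K$. This proves 4.1(b).

**4.4.** The cuspidal objects for $M'$ are products over the $\theta$-orbits of simple factors. An orbit of length $m$ reduces to one factor with the automorphism $\theta^m$. On both sides this replaces $q$ by $q^m$, so it multiplies $\kappa$ by $m^2$. On both sides, passing from $M'$ to $M$ adds $\kappa(\det(q-\theta\mid\mathrm{Lie}\,Z(M)))$.

All orbits but at most one are of type $A$ with $\theta^m=1$. Indeed, any other component of $K$ contains the branch node or the multiple edge of $\Delta$, or the middle of $\Delta$ in twisted type $A$. By 3.1, an orbit of type $A$ with $\theta^m=1$ contributes at most one object, under the same condition and with the same $\kappa$ on both sides. So §3 gives Theorem B(a),(c) for the cuspidal objects of $M'$.

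If $M\ne G$, several diagrams can share a label only if $M'$ has a factor $E_6$ or $E_7$. Then $G$ is $E_7$ or $E_8$, and $\Gamma=1$ by 4.1(a). So $\omega=1$, and $x$ and $x'$ act on $\mathcal F$ by the same scalar.

Labels and eigenvalues are $N_K$-invariant, and they separate the objects for $M'$. Hence $N_K$ acts trivially, and 4.1(b) gives Theorem B(a),(c).

Since $\psi(z)\ge3$ for $z\ne1$, we have $\kappa(x)\ge\dim M$, with equality exactly when $x$ acts trivially on $\mathrm{Lie}\,M$. For $M=G$ this means $x\in Z$. So (b) follows from (a). Theorem B is proved.

## 5. Comments

**5.1.** Theorem A answers 0.1(i) without the exceptional clause of [L23, 2.2(b)]. Theorem B(b) answers 0.1(iii): strict sharpness in the sense of [L23, 2.6] becomes the equality $\kappa=\dim G$.

The geometric diagrams can now be defined without local systems. They are the pairs $(x,\chi)$, where $\chi$ is a character of $Z(G^x)/A$ which restricts to $\zeta$ and which satisfies the criterion of Theorem B(b) on the simply connected cover of each simple factor of $G^x$. Then $|Cu(W_I,\omega)|$ is the number of classes of such pairs whose label is that of some $(I,P)$. This answers 0.1(ii). Only root data, characters of Weyl groups and families enter these definitions.

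**5.2.** The number $\kappa(P)$ is $12$ times the second derivative at $h=0$ of $\log(h^{-k}P(e^h))$, where $k$ is the order of vanishing of $P$ at $1$. In this form $\kappa$ ignores monomials, and $\kappa(1-zq^m)=m^2\psi(z)$.

For a discrete unramified parameter $(x,u)$, write $\mathrm{Lie}\,G=\bigoplus_jY_j\otimes\mathrm{Sym}^j\mathbf C^2$. Up to a monomial, the reciprocal of its adjoint $\gamma$-factor is
$$\prod_j\frac{\det(1-q^{1+j/2}x\mid Y_j)}{\det(1-q^{j/2}x\mid Y_j)}.$$
Since $(1+j/2)^2-(j/2)^2=j+1$, the value of $\kappa$ on this product is $\kappa(x)$, whatever $u$ is.

By [FOS20, Theorem 1], the formal degree of a supercuspidal unipotent representation is a constant multiple of the $\gamma$-factor of its parameter in [L95], [L02]. So in the cuspidal case our rule selects the semisimple part of that parameter. By §4 the general case is induced from Levi subgroups, as is the arithmetic/geometric correspondence [O18], [S23].

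**5.3.** The parameters of the affine Hecke algebra of $(I,\rho)$ can also be recovered. By §1, $P_\rho$ determines $\xi_\rho$ up to a scalar. Let $I'\ne S$ be the union of $I$ and one more $\omega$-orbit. The Harish-Chandra induction of $\rho$ to $I'$ has two constituents, whose degrees have ratio $q^\ell$, where $\ell>0$ is the parameter. Hence $\mathrm{Ind}\,\xi_\rho$ has nonzero components in exactly two families, and $\ell$ is the difference of their $a$-values. A similar rule for unipotent blocks appears in [L20, 5.2].

**5.4.** Our definitions are independent of the type, but the proofs use the known classifications. We do not have a case-free proof. As in [L23], the repetitions caused by weakly unramified twists are not recorded. We have also not compared the eigenvalue normalization in Theorem B(c) with the choices among Galois conjugates made in [L95], [L02].
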